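\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\aut}{\operatorname{Aut}_{\operatorname{qf}}}
\newcommand{\bir}{\operatorname{Bir}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dto}{\dashrightarrow}
\def\C{\mathcal{C}}
\def\G{\mathcal{G}}
\def\U{\mathcal{U}}
\def\I{\mathcal{I}}
\def\VV{\mathbb{V}}
\def\LL{\mathbb{L}}
\def\AA{\mathbb{A}}

\title{Binding groups from superposition laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the Kamensky--Moosa binding group theorem for
isotrivial $\sigma$-varieties, in both its geometric and its
model-theoretic form. Elementary field theory shows that an isotrivial
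$\sigma$-variety has a rational superposition law. From this law it is
deduced that the binding group is the stabiliser of finitely many rational
functions on one cartesian power of the variety. Both forms of the theorem
follow from that description.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent
Let $k$ be an algebraically closed field of characteristic zero and let
$\sigma$ be an automorphism of~$k$. A \emph{rational $\sigma$-variety}
$\VV=(V,\phi)$ consists of an irreducible variety $V$ and a dominant
rational map $\phi:V\dto V^\sigma$, both over~$k$. It represents the
difference equation $\sigma(x)=\phi(x)$. An irreducible closed subvariety
$X$ over $k$ is \emph{invariant} if $\phi$ induces a dominant rational map
$X\dto X^\sigma$, and a function $f\in k(V)$ is \emph{invariant} if
$f^\sigma\circ\phi=f$. One calls $\VV$ \emph{isotrivial} if there are a
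rational $\sigma$-variety $(Z,\psi)$ and a rational map
$g:V\times Z\dto\AA^\ell\times Z$ over $k$ which commutes with the
projections to~$Z$, is birational onto its image, and satisfies
$g^\sigma\circ(\phi\times\psi)=(\id\times\psi)\circ g$.

Kamensky and Moosa~\cite{km} attach a group to $\VV$ and prove that it is
algebraic when $\VV$ is isotrivial. The purpose of this paper is to give a
simpler proof. We begin with their definitions and statements.

\begin{definition}\label{def:agbt}
An \emph{algebraic group of birational transformations of $V$} is a pair
$(G,\theta)$, where $G$ is a possibly disconnected algebraic group and
$\theta:G\times V\dto V$ is a rational map, both over~$k$, with the
following property. For every field $K\supseteq k$ and every $w\in G(K)$
the domain of $\theta$ meets $\{w\}\times V$, and
$w\mapsto\theta_w:=\theta(w,-)$ embeds $G(K)$ in the group $\bir_K(V)$ of
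birational transformations of $V$ over~$K$.
\end{definition}

\begin{definition}[The geometric binding group]\label{def:geo}
Write $\LL=(\AA^1,\id)$. Let $\I$ be the set of those invariant
subvarieties of the products $\VV^r\times\LL^s$, for $r\geq1$ and
$s\geq0$, that dominate every factor~$V$. Then $\bir_K(\VV/\LL)$ is the
group of all $\delta\in\bir_K(V)$ such that
\[
(x_1,\dots,x_r,u)\mapsto(\delta x_1,\dots,\delta x_r,u)
\]
induces a birational transformation of $X_K$ for every $X\in\I$.
\end{definition}

\begin{theorem}[{\cite[Theorem~1.4]{km}}]\label{thm:geo}
If $\VV$ is isotrivial then there is an algebraic group $(G,\theta)$ of
birational transformations of $V$ such that, for every field
$K\supseteq k$, the image of $G(K)$ in $\bir_K(V)$ is $\bir_K(\VV/\LL)$.
\end{theorem}

For the model-theoretic form, let $(\U,\sigma)\models\operatorname{ACFA}_0$
be a sufficiently saturated extension of $(k,\sigma)$, with fixed
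field~$\C$. The \emph{generic type} of $\VV$ is the quantifier-free type
$q$ over $k$ whose set of realisations is
\[
Q:=\{a\in V(\U): a\text{ is Zariski generic over $k$ and }
\sigma(a)=\phi(a)\}.
\]
Types of this form are called \emph{rational}. We say that $q$ is
\emph{qf-internal to~$\C$} if there are a difference field
$k\subseteq K\subseteq\U$ and a point $a\in Q$, Zariski generic over~$K$,
whose coordinates lie in the compositum~$K\C$. (In
\cite[Definition~2.10]{km} such a $K$ is required for every $a\in Q$. We
need it for only one.)

\begin{definition}[The quantifier-free binding group]\label{def:mt}
The group $\aut(q/\C)$ consists of the permutations $\alpha$ of $Q$ such
that $(a,c)$ and $(\alpha a,c)$ satisfy the same quantifier-free ring
formulas over~$k$, for all finite tuples $a$ from $Q$ and $c$ from~$\C$.
\end{definition}

\begin{theorem}[{\cite[Theorem~1.6]{km}}]\label{thm:mt}
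If $q$ is qf-internal to $\C$ then $\aut(q/\C)$ is isomorphic, as a group
acting on~$Q$, to a quantifier-free $k$-definable group $\G$ with a
relatively quantifier-free $k$-definable action.

More precisely, if $\VV$ is isotrivial and $(G,\theta)$ is as in
Theorem~\ref{thm:geo}, then there is an isomorphism $\rho:G\to G^\sigma$ of
algebraic groups over $k$ such that one can take
\[
\G=(G,\rho)^\sharp:=\{w\in G(\U):\sigma(w)=\rho(w)\},
\]
acting by the restriction of $\theta$ to $\G\times Q$.
\end{theorem}

Definition~\ref{def:geo} imposes infinitely many conditions. Our proof of
both theorems consists in replacing them by a single functional equation.

\begin{theorem}\label{thm:stab}
If $\VV$ is isotrivial then there are $n\geq1$ and a finite tuple $\lambda$
of invariant rational functions on $V^{n+1}$ such that, for every field
$K\supseteq k$,
\[
\bir_K(\VV/\LL)=\{\delta\in\bir_K(V):\lambda\circ\delta=\lambda\},
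\]
where $\delta$ acts diagonally on $V^{n+1}$.
\end{theorem}

The tuple $\lambda$ comes with a \emph{superposition law}, that is, a
rational identity $x=R(y,\lambda(y,x))$ on $V^n\times V$. For instance, if
$\sigma$ is trivial on $k$ and $\phi(x)=x+1$ on $\AA^1$, then
$\lambda(y,x)=x-y$ and $R(y,u)=y+u$, and the stabiliser of $\lambda$ is the
group of translations. In general, a transformation $\delta$ that fixes
$\lambda$ satisfies
\[
\delta(x)=R(\delta y,\lambda(y,x)).
\]
This formula puts all such $\delta$ into one algebraic family, which is why
they form an algebraic group. It also reduces the preservation of an
arbitrary relation to a statement about the one generic tuple~$y$. The
isomorphism $\rho$ is conjugation by~$\phi$.

Several of these ideas have precedents. Describing an automorphism by a
fundamental system of solutions together with its image is the usual way to
construct binding groups; see Hrushovski~\cite{h} and Kamensky~\cite{k}.
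From~\cite{km} we take, besides the statements, the idea of testing a
birational map against graphs of invariant functions, and the passage
through a group definable in the pure field. That $\rho$ is conjugation by
$\phi$ is pointed out in the sequel~\cite[\S2.3]{km2}. Superposition laws
go back to Lie. Bl\'azquez-Sanz and Morales-Ruiz~\cite[\S7]{bm} obtain
algebraic group actions from rational superposition laws for differential
equations, and difference equations with such laws are studied
in~\cite{pw}. Extending an isomorphism over the constants by linear
disjointness is a standard device in the theory of strongly normal
extensions~\cite{kolchin,bb}. When $\sigma$ is trivial on~$k$, Bell, Moosa
and Satriano~\cite{bms} obtain an algebraic group by placing the iterates
of $\phi$ in one algebraic family, but they do not treat the binding group.

\subsection{Comparison with the original proof}
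The only earlier proof of Theorems~\ref{thm:geo} and~\ref{thm:mt} that we
know is the one in~\cite{km}. It uses canonical bases to find a
trivialisation with parameters from $Q$ and~$\C$, and then takes a quotient
to make those parameters canonical. An isolation theorem for types
over~$\C$, together with the fact that $\C$ is pseudo-algebraically closed,
yields a type-definable copy of $\aut(q/\C)$. This copy is then located
inside a chain $H_0\geq H\geq G$ of algebraic groups, the last two obtained
as infinite intersections.

None of those steps is needed here. The superposition law
(Proposition~\ref{prop:law}) comes from the fact that subextensions of
finitely generated field extensions are finitely generated. One argument
with linear disjointness (Proposition~\ref{prop:transfer}) then serves for
both binding groups, and only one algebraic group is constructed. We use no
result of~\cite{km}. The one substantial theorem that we quote is that
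constructible groups are algebraic, and~\cite{km} quotes it as well.

\subsection{Plan of the paper}
The rest of the Introduction sets out conventions and two facts from
algebraic geometry. Section~\ref{sec:fields} contains what we need about
difference fields. In Section~\ref{sec:law} we obtain the superposition law
and prove Theorem~\ref{thm:stab}. Theorems~\ref{thm:geo} and~\ref{thm:mt}
are deduced in Section~\ref{sec:bg}. Section~\ref{sec:app} gives an
application to a question from~\cite{km}.

\subsection{Geometric conventions}\label{sec:conv}
Varieties are identified with their sets of $\U$-points. A subfield of $\U$
is \emph{small} if its cardinality is less than the degree of saturation.
\emph{Generic} always means Zariski generic, and ``for \emph{general}~$x$''
means for all $x$ in some dense open set. A map on $V$ is applied to a
tuple of points entry by entry. A tuple lies in a field if all its
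coordinates do.

Replacing $V$ by a dense affine open subset over $k$ changes neither $Q$
nor $\bir_K(V)$. It does not change $\bir_K(\VV/\LL)$ either, because the
members of $\I$ dominate every factor~$V$. So we assume that $V$ is a
closed subvariety of an affine space.

A point or a birational map over a field $K\supseteq k$ is defined over a
finitely generated subextension, and that subextension embeds in $\U$
over~$k$. The conditions on $\delta$ in Definition~\ref{def:geo} and
Theorem~\ref{thm:stab} are unaffected by extension of scalars. It therefore
suffices to prove Theorems~\ref{thm:geo} and~\ref{thm:stab} for small
subfields $K$ of~$\U$.

We say \emph{constructible} for Zariski constructible over~$k$. The first
fact is Chevalley's theorem together with the constructibility of fibre
dimension.

\begin{fact}\label{fact:constr}
Constructible conditions are closed under boolean operations, under
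quantification over~$\U$, and under the quantifier ``for general $x\in W$'',
where $W$ is an irreducible variety over~$k$.
\end{fact}

\begin{fact}[Weil, van den Dries, Hrushovski]\label{fact:weil}\
\begin{itemize}
\item[(a)] Let $p:T\to B$ be a surjection from a constructible set onto an
abstract group. Suppose that the relations $p(t)=p(t')$ and
$p(t)p(t')=p(t'')$ are constructible. Then $B$ can be identified with an
algebraic group over $k$ in such a way that the graph of $p$ is
constructible.
\item[(b)] A homomorphism between algebraic groups over $k$ whose graph is
constructible is a morphism over~$k$.
\end{itemize}
\end{fact}

Part~(a) is elimination of imaginaries followed by the constructible form
of Weil's group chunk theorem, applied in $k$ and transferred to~$\U$; see
\cite[\S3.2 and \S7.4]{marker} and~\cite{vdd}. Part~(b) holds because in
characteristic zero such a map is regular on a dense open set, and hence
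everywhere by translation.

\bigskip
\section{Difference fields}\label{sec:fields}

\noindent
We use the following property of $(\U,\sigma)$, which is immediate from the
axioms of $\operatorname{ACFA}$ in \cite[\S1.1]{ch} and saturation.

\begin{fact}\label{fact:points}
If $(X,\psi)$ is a rational $\sigma$-variety and $L\supseteq k$ is a small
field, then some $z\in X$ is generic over $L$ and satisfies
$\sigma(z)=\psi(z)$.
\end{fact}

For a small field $L\supseteq k$, not necessarily closed under~$\sigma$,
put
\[
Q_L:=\{a\in Q:a\text{ is generic in $V$ over }L\}.
\]
By Fact~\ref{fact:points}, for each $m$ there are tuples in $Q^m$ that are
generic in $V^m$ over~$L$. They are Zariski dense in $V^m$, since $L$ can
be enlarged to contain a field of definition of any given proper closed
subset. In particular $Q_L$ is dense in~$V$.

\begin{lemma}\label{lem:dict}\
\begin{itemize}
\item[(a)] Let $z\in Q^m$ be generic in $V^m$ over $k$. Then $f\in k(V^m)$
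is invariant if and only if $f(z)\in\C$.
\item[(b)] The Zariski locus over $k$ of any $z\in Q^r\times\C^s$ belongs
to~$\I$. Conversely, for every small $L\supseteq k$, each member
$X\subseteq V^r\times\AA^s$ of $\I$ has a point in $(Q_L)^r\times\C^s$ that
is generic in $X$ over~$L$.
\item[(c)] If $\VV$ is isotrivial then $q$ is qf-internal to~$\C$.
\end{itemize}
\end{lemma}

\begin{proof}
Part~(a) follows from $\sigma(f(z))=f^\sigma(\phi z)$.

For~(b), let $X$ be the locus of~$z$. It dominates every factor~$V$, and it
is invariant because $(\phi\times\id)(z)=\sigma(z)$ is generic in
$X^\sigma$ over $\sigma(k)=k$. The converse is Fact~\ref{fact:points}
applied to $(X,\phi\times\id)$.

For~(c), let $(Z,\psi)$ and $g$ witness isotriviality. Choose
$(a,e)\in V\times Z$ generic over $k$ with
$\sigma(a,e)=(\phi a,\psi e)$, and write $g(a,e)=(c,e)$. Then
$\sigma(c,e)=g^\sigma(\phi a,\psi e)=(c,\psi e)$, so $c$ lies in~$\C$. As
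$g$ is birational onto its image, $a$ lies in $k(e,c)$. Take $K=k(e)$.
\end{proof}

The next lemma is classical; compare \cite[\S1]{ch2}.

\begin{lemma}\label{lem:disjoint}
Let $M\subseteq\U$ be a field with $\sigma(M)\subseteq M$, and put
$M_0=M\cap\C$.
\begin{itemize}
\item[(a)] $M$ and $\C$ are linearly disjoint over $M_0$.
\item[(b)] For every subfield $L\subseteq M$ we have $M\cap L\C=LM_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(e_j)$ be a basis of $\C$ over $M_0$. Suppose it is linearly dependent
over~$M$, and take a shortest relation $\sum m_je_j=0$, scaled so that one
coefficient is~$1$. The relation $\sum(\sigma(m_j)-m_j)e_j=0$ is shorter,
hence trivial. So every $m_j$ is in $M_0$, a contradiction. This
proves~(a).

If $x\in M\cap L\C$ then $x\sum v_je_j=\sum u_je_j$ for some
$u_j,v_j\in LM_0$, with some $v_j\neq0$. By~(a), $xv_j=u_j$ for all~$j$,
and so $x\in LM_0$. The other inclusion is clear.
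\end{proof}

\bigskip
\section{Superposition laws}\label{sec:law}

\noindent
In this section and the next we assume that $q$ is qf-internal to~$\C$. By
Lemma~\ref{lem:dict}(c) this covers the hypotheses of all three theorems.

\begin{proposition}\label{prop:law}
There are $n\geq1$, a finite tuple $\lambda$ of invariant rational
functions on $V^n\times V$, and a quotient $R=P/D$, where $P$ is a tuple of
polynomials and $D$ is a polynomial over~$k$, such that:
\begin{itemize}
\item[(a)] if $(y,x)\in V^n\times V$ is generic over $k$ then
$D(y,\lambda(y,x))\neq0$ and
\[
x=R(y,\lambda(y,x));
\]
\item[(b)] if $(b,a)\in Q^n\times Q$ is generic over $k$ then
$\lambda(b,a)$ lies in $\C$ and
\[
k(b,a)\cap\C\subseteq k(\lambda(b,a)).
\]
\end{itemize}
\end{proposition}

\begin{proof}
We twice use the fact that a subextension of a finitely generated field
extension is finitely generated \cite[Theorem~24.9]{isaacs}.

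Let $K$ and $a$ witness qf-internality. We may take $K$ to be small. By
Lemma~\ref{lem:disjoint}(b) with $M=K(a)$ and $L=K$, the point $a$ lies in
$k(e,c)$ for some finite tuples $e$ from $K$ and $c$ from $K(a)\cap\C$. For
any $a'\in Q_K$, the $K$-isomorphism $K(a)\to K(a')$ with $a\mapsto a'$
commutes with~$\sigma$, so it takes $c$ into~$\C$. Hence every point of
$Q_K$ lies in the field $k\C(e)$, which is finitely generated over~$k\C$.

Choose $a_1,a_2,\ldots\in Q$ with each $a_i$ generic over
$K(a_1,\dots,a_{i-1})$. The field $k\C(a_1,a_2,\dots)$ is contained in
$k\C(e)$, so it is finitely generated over~$k\C$. Thus for some $n\geq1$
the point $a_{n+1}$ lies in $k\C(b)$, where $b=(a_1,\dots,a_n)$.

Now apply Lemma~\ref{lem:disjoint}(b) with $M=k(b,a_{n+1})$ and $L=k(b)$.
It shows that $a_{n+1}$ lies in $k(b)M_0$. Evaluation at $(b,a_{n+1})$
identifies $k(V^{n+1})$ with~$M$, and by Lemma~\ref{lem:dict}(a) it
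identifies the field of invariant functions with~$M_0$. Let $\lambda$ be a
finite tuple from $M_0$ that generates $kM_0$ over~$k$. Then $a_{n+1}$ is a
rational expression over $k$ in $b$ and $\lambda(b,a_{n+1})$, which
gives~(a). Every invariant function lies in $k(\lambda)$, which gives~(b)
by Lemma~\ref{lem:dict}(a).
\end{proof}

Fix such $n$, $\lambda$ and $R=P/D$.

\begin{corollary}\label{cor:phi}
The map $\phi$ is birational.
\end{corollary}

\begin{proof}
For $(y,x)$ generic over $k$, invariance of $\lambda$ gives
$x=R(y,\lambda^\sigma(\phi y,\phi x))$. So $x$ lies in $k(y)(\phi x)$. Thus
$\phi$ has degree one after extension of scalars to $k(y)$, and hence has
degree one.
\end{proof}

\subsection{The stabiliser of $\lambda$}
Consider the group
\[
B:=\{\delta\in\bir_\U(V):\lambda\circ\delta=\lambda\}.
\]
Let $\delta\in B$ be defined over a small field $L\supseteq k$. If
$(y,x)\in V^n\times V$ is generic over $L$ then so is
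$(\delta y,\delta x)$, and $\lambda$ takes the same value at both points.
Proposition~\ref{prop:law}(a) at the second point therefore reads
\begin{equation}\label{eq:delta}
\delta x=R(\delta y,\lambda(y,x)),\qquad D(\delta y,\lambda(y,x))\neq0.
\end{equation}

The following is the main step. The points $a_i$ in it may satisfy
arbitrary relations among themselves.

\begin{proposition}\label{prop:transfer}
Let $\delta\in B$ be defined over a small field $L\supseteq k$. Let
$a_1,\dots,a_r\in Q_L$, where $r\geq 1$, and let $d$ be a finite tuple
from~$\C$. Then every polynomial over $k$ that vanishes at
$(a_1,\dots,a_r,d)$ also vanishes at $(\delta a_1,\dots,\delta a_r,d)$.
\end{proposition}

\begin{proof}
Choose $b\in Q^n$ generic over $L(a_1,\dots,a_r)$. Each $(b,a_i)$ is
generic in $V^{n+1}$ over~$L$, and
\[
c_i:=\lambda(b,a_i)=\lambda(\delta b,\delta a_i)
\]
lies in~$\C$. The $k$-isomorphism $k(b,a_1)\to k(\delta b,\delta a_1)$ that
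sends $(b,a_1)$ to $(\delta b,\delta a_1)$ fixes~$c_1$. By
Proposition~\ref{prop:law}(b) it therefore fixes $k(b)\cap\C$ pointwise. By
Lemma~\ref{lem:disjoint}(a), the ring $k(b)[\C]$ is the tensor product of
$k(b)$ and $\C$ over $k(b)\cap\C$. So there is a ring homomorphism
\[
h:k(b)[\C]\to\U
\]
that is the identity on $k$ and on~$\C$, and has $h(b)=\delta b$.

By~\eqref{eq:delta}, $h(D(b,c_i))=D(\delta b,c_i)\neq0$. Hence $h$ extends
to the subring of $\U$ obtained by inverting all the $D(b,c_i)$. That ring
contains $a_i=R(b,c_i)$, and $h(a_i)=R(\delta b,c_i)=\delta a_i$, again
by~\eqref{eq:delta}. Now apply $h$ to the given polynomial equation.
\end{proof}

\begin{corollary}\label{cor:stab}
$B=\bir_\U(\VV/\LL)$.
\end{corollary}

\begin{proof}
Let $\delta\in\bir_\U(V)$ be defined over a small field $L\supseteq k$.

Suppose $\delta\in B$ and $X\in\I$. By Lemma~\ref{lem:dict}(b) there is a
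point $z=(a_1,\dots,a_r,d)$ in $(Q_L)^r\times\C^s$ that is generic in $X$
over~$L$. By Proposition~\ref{prop:transfer}, the point
$z'=(\delta a_1,\dots,\delta a_r,d)$ lies on~$X$. Since $L(z')=L(z)$, it is
again generic in $X$ over~$L$, and $z\mapsto z'$ defines a birational
transformation of~$X$.

Conversely, suppose $\delta\in\bir_\U(\VV/\LL)$, and let $z\in Q^{n+1}$ be
generic over~$L$. The closed graph of $\lambda$ is the locus of
$(z,\lambda(z))$ over~$k$, so it belongs to $\I$ by
Lemma~\ref{lem:dict}(b). It therefore contains $(\delta z,\lambda(z))$. As
$\lambda$ is defined at the generic point $\delta z$, we get
$\lambda(\delta z)=\lambda(z)$.
\end{proof}

In view of \S\ref{sec:conv}, this proves Theorem~\ref{thm:stab}.

\bigskip
\section{The two binding groups}\label{sec:bg}

\subsection{Proof of Theorem~\ref{thm:geo}}
We make $B$ into an algebraic group, identify its $K$-points, and check
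that it acts by a rational map.

\medskip
\noindent\emph{The group.}
For $t=(y,y')\in V^n\times V^n$ put
\[
F_t(x):=R(y',\lambda(y,x)).
\]
This is a regular map to affine space on the open, possibly empty, set of
those $x\in V$ for which $\lambda$ is defined at $(y,x)$ and
$D(y',\lambda(y,x))\neq0$. Let $T$ be the set of $t$ such that $F_t$
represents an element of~$B$. As the characteristic is zero, $t\in T$ if
and only if
\begin{itemize}
\item $F_t(x)$ is defined and lies in $V$ for general $x\in V$,
\item a general point of $V$ has exactly one preimage under $F_t$, and
\item $\lambda(F_tz)=\lambda(z)$ for general $z\in V^{n+1}$.
\end{itemize}
So $T$ is constructible, by Fact~\ref{fact:constr}. For the same reason the
relations $F_t=F_{t'}$ and $F_t\circ F_{t'}=F_{t''}$, read as equalities of
rational maps, are constructible on~$T$. The map $T\to B$ is onto, since
by~\eqref{eq:delta} each $\delta\in B$ is represented by $F_{(y,\delta y)}$
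for any $y$ generic over a field of definition of~$\delta$.

Fact~\ref{fact:weil}(a) now gives an algebraic group $G$ over $k$ and a
group isomorphism $G\to B$, written $w\mapsto\delta_w$, such that the
relation ``$F_t$ represents $\delta_w$'' is constructible.

\medskip
\noindent\emph{Its $K$-points.}
That relation is preserved by every field automorphism $\tau$ of $\U$
over~$k$. Hence $\delta_{\tau(w)}=(\delta_w)^\tau$. In characteristic zero,
a point or a birational map is defined over a small field $K\supseteq k$
exactly when it is fixed by all field automorphisms of $\U$ over~$K$. So
$w\in G(K)$ if and only if $\delta_w$ is defined over~$K$. With
Corollary~\ref{cor:stab}, this shows that $w\mapsto\delta_w$ maps $G(K)$
isomorphically onto $\bir_K(\VV/\LL)$.

\medskip
\noindent\emph{The action.}
In each component of $G$ choose a point $w$ generic over~$k$. The map
$\delta_w$ is defined over $k(w)$, so these maps together give a rational
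map $\theta:G\times V\dto V$ over~$k$. Let $O$ be the set of $w\in G$ such
that, for general $x\in V$, the map $\theta$ is defined at $(w,x)$ with
value $\delta_w(x)$. It remains to show that $O=G$.

The set $O$ is constructible and contains the chosen generic points, so it
contains a dense open subset of~$G$. Let $w_0\in G$. Since $G(k)$ is dense
in $G$, there is $h\in G(k)$ with $h\in O$ and $w_0h^{-1}\in O$. The
composite
\[
(w,x)\mapsto\theta(wh^{-1},\theta(h,x))
\]
is regular at $(w,x)$ whenever $wh^{-1}\in O$ and $x$ is generic over
$k(w)$, and its value there is $\delta_{wh^{-1}}\delta_h(x)=\delta_w(x)$.
Taking $w$ generic in each component shows that this composite
represents~$\theta$. Taking $w=w_0$ then shows that $w_0\in O$. So
$\theta_w=\delta_w$ for all $w\in G$.\qed

\subsection{Proof of Theorem~\ref{thm:mt}}
The construction of $(G,\theta)$ used only that $q$ is qf-internal to~$\C$.
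Both clauses of the theorem will therefore follow if we prove the
conclusion of the second one under that assumption. We use only that
$(G,\theta)$ is as in Definition~\ref{def:agbt} and that
$w\mapsto\theta_w$ has image~$B$.

Applying the field automorphism $\sigma$ of $\U$, we see that
$(G^\sigma,\theta^\sigma)$ parametrises the stabiliser $B^\sigma$ of
$\lambda^\sigma$ in $\bir_\U(V^\sigma)$. Since $\phi$ is birational
(Corollary~\ref{cor:phi}) and $\lambda=\lambda^\sigma\circ\phi$,
conjugation by $\phi$ is an isomorphism from $B$ to $B^\sigma$. Define the
group isomorphism $\rho:G\to G^\sigma$ by
\[
\theta^\sigma_{\rho(w)}\circ\phi=\phi\circ\theta_w.
\]
Its graph is constructible by Fact~\ref{fact:constr}, so it is an
isomorphism of algebraic groups over $k$ by Fact~\ref{fact:weil}(b). Put
$\G=(G,\rho)^\sharp$. This is a subgroup of~$G$, being the set on which two
homomorphisms agree, and it is quantifier-free definable over~$k$.

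\begin{lemma}\label{lem:sharp}
An element $w\in G$ lies in $\G$ if and only if $\theta_w$ maps $Q_{k(w)}$
into itself.
\end{lemma}

\begin{proof}
For $a\in Q_{k(w)}$, the point $\theta_wa$ is generic over $k(w)$, and
\[
\sigma(\theta_wa)=\theta^\sigma_{\sigma(w)}(\phi a),\qquad
\phi(\theta_wa)=\theta^\sigma_{\rho(w)}(\phi a).
\]
These points $\phi a$ are dense in $V^\sigma$. So $\theta_wa\in Q$ for all
such $a$ if and only if
$\theta^\sigma_{\sigma(w)}=\theta^\sigma_{\rho(w)}$, that is,
$\sigma(w)=\rho(w)$.
\end{proof}

\begin{proposition}\label{prop:into}
For each $\alpha\in\aut(q/\C)$ there is a unique $w\in\G$ such that, for
every $a\in Q$, the map $\theta$ is defined at $(w,a)$ and
$\theta(w,a)=\alpha a$.
\end{proposition}

\begin{proof}
Let $(b,a)\in Q^n\times Q$ be generic over~$k$. Then $(\alpha b,\alpha a)$
is generic over $k$ too, and $\lambda(\alpha b,\alpha a)=\lambda(b,a)$
because the latter lies in~$\C$. By Proposition~\ref{prop:law}(a),
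\begin{equation}\label{eq:alpha}
\alpha a=R(\alpha b,\lambda(b,a)),\qquad D(\alpha b,\lambda(b,a))\neq0.
\end{equation}
So $F_{(b,\alpha b)}$ is defined on $Q_{k(b)}$ and agrees with $\alpha$
there. Two generic tuples $b,b'\in Q^n$ give the same rational
map~$\bar\alpha$, since $Q_{k(b,b')}$ is dense. Every $a\in Q$ belongs to
$Q_{k(b)}$ for some such $b$: take $b$ generic over $k(a)$. Thus
$\bar\alpha$ is defined on all of $Q$ and restricts to~$\alpha$.

As $Q$ is dense, $\bar\alpha$ is a birational transformation of~$V$, whose
inverse is the map obtained from $\alpha^{-1}$. It lies in~$B$, because
$\lambda\circ\bar\alpha$ and $\lambda$ agree on the dense set of generic
tuples in $Q^{n+1}$. So $\bar\alpha=\theta_w$ for a unique $w\in G$, and
$w\in\G$ by Lemma~\ref{lem:sharp}.

Finally, we check that $\theta$ itself is regular at $(w,a)$ for each
$a\in Q$. Choose $b\in Q^n$ generic over $k(w,a)$. By~\eqref{eq:delta},
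\[
\theta(v,x)=R(\theta(v,b),\lambda(b,x))
\]
whenever $(v,x)$ is generic over $k(b)$ in a component of $G\times V$. The
two sides are therefore equal as rational maps in $(v,x)$. Now
$v\mapsto\theta(v,b)$ is regular at~$w$, with value $\alpha b$, because $b$
is generic over $k(w)$. By~\eqref{eq:alpha}, the right-hand side is regular
at $(w,a)$, with value $\alpha a$.
\end{proof}

\begin{proposition}\label{prop:onto}
For each $w\in\G$ there is $\alpha\in\aut(q/\C)$ that agrees with
$\theta_w$ on $Q_{k(w)}$.
\end{proposition}

\begin{proof}
Put $L=k(w)=k(w^{-1})$. By Lemma~\ref{lem:sharp} applied to $w$ and
$w^{-1}$, the map $\theta_w$ permutes $Q_L$. Let $E$ be the field generated
by $k$, $\C$ and the coordinates of the points of $Q_L$. By
Proposition~\ref{prop:transfer} applied to $\theta_w$ and its inverse, this
permutation is induced by an automorphism $\tau$ of $E$ over~$k\C$.

The field $E$ is closed under~$\sigma$, and $\tau$ commutes with~$\sigma$.
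Indeed, this is clear on $k$ and~$\C$, and for $a\in Q_L$ we have
$\tau(\sigma a)=\tau(\phi a)=\phi(\tau a)=\sigma(\tau a)$. Moreover, every
$a\in Q$ lies in~$E$: if $b\in Q^n$ is generic over $L(a)$, then
$b\in(Q_L)^n$ and $a=R(b,\lambda(b,a))$ with $\lambda(b,a)$ in~$\C$.

Both $\tau$ and $\tau^{-1}$ preserve genericity in $V$ over $k$ and the
equation $\sigma(x)=\phi(x)$. So $\tau$ induces a permutation $\alpha$
of~$Q$. It lies in $\aut(q/\C)$ because $\tau$ is a field automorphism
over~$k\C$.
\end{proof}

Proposition~\ref{prop:into} gives an injective map $\aut(q/\C)\to\G$, which
is a homomorphism because $Q$ is dense in~$V$. It is surjective by
Proposition~\ref{prop:onto} and the density of $Q_{k(w)}$. Under this
isomorphism the action on $Q$ becomes the restriction of $\theta$ to
$\G\times Q$. That restriction is relatively quantifier-free definable
over~$k$, since $\theta$ is a rational map over $k$ whose domain contains
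$\G\times Q$. This proves Theorem~\ref{thm:mt}.\qed

\bigskip
\section{An application}\label{sec:app}

\noindent
Corollary~3.7 of~\cite{km} says that in characteristic zero an isotrivial
$\VV$ can be trivialised over an invariant subvariety of some
$\VV^n\times\LL^m$. Question~3.8 there asks for a proof without model
theory, and suggests that it might work in all characteristics.
Proposition~\ref{prop:law} supplies such a proof, with $\VV^n$ itself as
the base.

\begin{corollary}
Let $k$ be an algebraically closed field of any characteristic, with an
automorphism~$\sigma$, and let $\VV$ be an isotrivial rational
$\sigma$-variety over~$k$. Then its isotriviality is witnessed by
$(Z,\psi)=\VV^n$ for some~$n$.
\end{corollary}

\begin{proof}
Start from any witness $(Z,\psi)$. The proofs of Lemma~\ref{lem:dict}(a)
and~(c), Lemma~\ref{lem:disjoint} and Proposition~\ref{prop:law} do not use
the characteristic. They need $\U$ only as a difference field containing
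independent generic solutions $e,a_1,a_2,\dots$, and the union of the
difference fields $k(Z\times V^m)$, for $m\geq1$, serves equally well. We
obtain an invariant tuple $\lambda$ with $x=R(y,\lambda(y,x))$ on
$V^n\times V$. Put $g(x,y)=(\lambda(y,x),y)$. Invariance of $\lambda$ gives
$g^\sigma\circ(\phi\times\phi)=(\id\times\phi)\circ g$, and
$(u,y)\mapsto(R(y,u),y)$ is a rational inverse to $g$ on its image.
\end{proof}

\end{document}
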